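\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\brA}[1]{\left\langle#1\right\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dBM}{{\rm d}_{\mathcal{BM}}}

\begin{document}

\title{A short proof of stability in the reverse Blaschke-Santal\'o inequality for unconditional bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Zvavitch proved that an unconditional convex body whose volume product is within $\eps$ of that of the cube lies at Banach-Mazur distance $1+O(\eps)$ from a Hanner polytope. We give a short self-contained proof. A single volume estimate shows that the norm of the body is almost linear on each of $n!$ simplicial cones, and the theorem follows by evaluating the norm at a few vectors. The proof also yields Saint-Raymond's inequality, its equality case, and an explicit constant. For the relative deficit this constant is exponential in the dimension, which cannot be avoided.
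\end{abstract}

\maketitle

\section{Introduction}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and $\brA{\cdot,\cdot}$ the standard inner product. The volume of a convex set $A$, taken in its affine hull, is denoted by $|A|$; a point has volume $1$. A convex body $K\subset\R^n$ is {\it symmetric} if $K=-K$, and {\it unconditional} if it is invariant under all changes of signs of the coordinates. The {\it polar} and the {\it volume product} of a symmetric convex body $K$ are
$$
K^\circ=\{y\in\R^n:\brA{x,y}\le1\text{ for all }x\in K\},\qquad \PP(K)=|K||K^\circ|.
$$
Since $\PP$ is a linear invariant, we compare bodies in the {\it Banach-Mazur distance}
$$
\dBM(K,L)=\inf\{d\ge1: L\subset AK\subset dL\text{ for some }A\in{\rm GL}(n)\}.
$$
We write $B_\infty^n=[-1,1]^n$ and $B_1^n=(B_\infty^n)^\circ$. A {\it standard Hanner polytope} is built from the segments $[-e_i,e_i]$, each used once, by repeatedly taking $\ell_\infty$-sums $H_1+H_2$ and $\ell_1$-sums $\conv(H_1\cup H_2)$. A {\it Hanner polytope} is an invertible linear image of a standard one.

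The reverse Blaschke-Santal\'o inequality, conjectured by Mahler, reads
\begin{equation}\label{eq:mahler}
\PP(K)\ge\PP(B_\infty^n)=4^n/n!\quad\text{for every symmetric convex body }K\subset\R^n.
\end{equation}
It is due to Mahler \cite{Ma} for $n=2$ and to Iriyeh and Shibata \cite{IS} for $n=3$; see \cite{FMZ} for a survey. A proof for all $n$, with the equality cases, was recently announced in \cite{OA}; we make no use of it. For unconditional bodies \eqref{eq:mahler} is a theorem of Saint-Raymond \cite{SR}, and Meyer \cite{Me} and Reisner \cite{R87} showed that equality holds exactly for Hanner polytopes. Kim and Zvavitch \cite[Theorem 1]{KZ} proved that this characterization is stable. In Section 2 we prove their theorem in the following explicit form.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be an unconditional convex body, and write $\PP(K)=(1+\eps)\PP(B_\infty^n)$. Then $\eps\ge0$, and there is a Hanner polytope $H\subset\R^n$ with
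$$\dBM(K,H)\le1+2n\,12^n\eps.$$
In particular, if $|\PP(K)-\PP(B_\infty^n)|\le\eta$, then $\dBM(K,H)\le1+c(n)\eta$ with $c(n)=2n\,3^nn!$.
\end{theorem}

The proof in \cite{KZ} is an induction on the dimension, starting from the planar stability theorem of B\"or\"oczky, Makai, Meyer and Reisner \cite{BMMR}. It passes the deficit to the coordinate sections and glues the resulting Hanner polytopes by means of Reisner's correspondence between dual 0-1 polytopes and perfect graphs \cite{R91}. Two exceptional cases, the cube and the path on four vertices, then need volume computations of their own. Fradelizi, Hubard, Meyer, Rold\'an-Pensado and Zvavitch \cite[Section 5]{FHMRZ} pointed out a shorter deduction by compactness. It takes as input both the Meyer-Reisner theorem and Kim's theorem \cite{Ki} (Theorem \ref{thm:kim} below), which already contains the linear estimate near Hanner polytopes.

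We need none of these results. Our only volume estimate is Lemma \ref{lem:chain}. It gives an explicit family of vectors for which the triangle inequality is almost an equality. The plane, the cube and the path are then all treated by substituting into this one inequality.

Several ingredients are borrowed. The pyramid inequality \eqref{eq:pyramid} and the vectors $w_S$ come from Meyer's proof \cite{Me} of Saint-Raymond's inequality. That equality there forces segments into the boundary is also known; see \cite[Corollary 1]{FHMRZ}. Simplices indexed by flags of faces were used near the cube by Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ}, and near Hanner polytopes in \cite{Ki}. As in \cite{R91,KZ}, we recognize a Hanner polytope from a graph, using a lemma of Seinsche \cite{Se} whose short proof is included. The new point is that Meyer's vectors, taken along chains of coordinate subspaces, span $n!$ simplices of exactly equal volume inside an arbitrary unconditional body, and that these simplices already account for the bound \eqref{eq:mahler}.

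For completeness, Section 3 recalls how Theorem \ref{thm:main} and Kim's theorem give the second result of \cite{KZ}.

\begin{theorem}\label{thm:near}
For each $n$ there are $\eps_n,\tau_n>0$ with the following property. If the smallest Banach-Mazur distance from a symmetric convex body $K\subset\R^n$ to an unconditional convex body is $1+\eps$, where $\eps\le\eps_n$, then $\PP(K)\ge(1+\tau_n\eps)\PP(B_\infty^n)$.
\end{theorem}

\section{Stability of the volume product for unconditional convex bodies}

Fix $K$ and $\eps$ as in Theorem \ref{thm:main}. Let $\|\cdot\|$ and $\|\cdot\|_*$ be the norms with unit balls $K$ and $K^\circ$. Both are monotone for the coordinatewise order on $\R^n_+=[0,\infty)^n$. After a diagonal map we may assume that $\|e_i\|=1$ for all $i$, so that $K$ and $K^\circ$ both lie between $B_1^n$ and $B_\infty^n$.

For $S\subset[n]=\{1,\dots,n\}$, let $\one_S=\sum_{i\in S}e_i$ and let $\R^S_+$ be the set of nonnegative vectors supported in $S$. Put
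$$
a_S=(\#S)!\,|K\cap\R^S_+|,\qquad b_S=(\#S)!\,|K^\circ\cap\R^S_+|,\qquad w_S=\sum_{i\in S}b_{S\setminus i}\,e_i.
$$
We omit braces in subscripts. By the normalization, $b_\emptyset=b_i=1$, $b_{ij}\le2$ and $b_S\ge1$. Hence $w_i=e_i$, $w_{ij}=e_i+e_j$ and $w_S\ge\one_S$. Replacing $K$ by $K^\circ$ preserves $\eps$ and exchanges $a_S$ with $b_S$.

\begin{lemma}\label{lem:chain}
We have $\eps\ge0$. Moreover, with $\rho=1+3^n\eps$, for all $\emptyset\ne T\subset S\subset[n]$ and $s,t\ge0$,
\begin{equation}\label{eq:key}
\|s\,w_S+t\,w_T\|\le s\,b_S+t\,b_T\le\rho\,\|s\,w_S+t\,w_T\|.
\end{equation}
\end{lemma}

\begin{proof}
If $C\subset\R^k_+$ is a convex body containing $0,e_1,\dots,e_k$, then
\begin{equation}\label{eq:pyramid}
|C|\ge\frac1k\sum_{i=1}^kx_i\,|C\cap e_i^\perp|\quad\text{for every }x\in C.
\end{equation}
Indeed, consider the pyramids with apex $x$ and bases $C\cap e_i^\perp$, for those $i$ with $x_i>0$. They lie in $C$. Their interiors are disjoint, since at each point $z$ of the $i$th pyramid the smallest of the ratios $z_j/x_j$ with $x_j>0$ is $z_i/x_i$.

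For $C=K^\circ\cap\R^S_+$, inequality \eqref{eq:pyramid} says that $\brA{x,w_S}\le b_S$ on $C$, hence on $K^\circ$ by unconditionality. So $\|w_S\|\le b_S$, which gives the left inequality in \eqref{eq:key}.

For an ordering $\sigma=(i_1,\dots,i_n)$ of $[n]$, consider the chain of sets $S_k=\{i_1,\dots,i_k\}$ and the linear map
$$
A_\sigma\la=\sum_{k=1}^n\la_k\frac{w_{S_k}}{b_{S_k}},\qquad\la\in\R^n.
$$
With its rows in the order $\sigma$, the matrix of $A_\sigma$ is triangular with diagonal entries $b_{S_{k-1}}/b_{S_k}$. Thus $|\det A_\sigma|=1/b_{[n]}$ for every $\sigma$. The $n!$ cones $A_\sigma\R^n_+\subset\R^n_+$ have disjoint interiors, because $\sigma$ can be read off from $z=A_\sigma\la$ when all $\la_k>0$. Namely, subtract from $z$ the largest multiple of $w_{[n]}$ that leaves it nonnegative. This removes the term $k=n$, the remainder has support exactly $S_{n-1}$, and we repeat.

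The convex body $C_\sigma=\{\la\in\R^n_+:\|A_\sigma\la\|\le1\}$ contains $0,e_1,\dots,e_n$. Let $m_\sigma\ge1$ be the maximum of $\la_1+\dots+\la_n$ on $C_\sigma$. Since $|C_\sigma\cap e_i^\perp|\ge1/(n-1)!$, inequality \eqref{eq:pyramid} gives $|C_\sigma|\ge m_\sigma/n!$. As $\PP(K)=4^n|K\cap\R^n_+|\,b_{[n]}/n!$, we obtain
$$
1+\eps=b_{[n]}\,|K\cap\R^n_+|\ge b_{[n]}\sum_\sigma|A_\sigma C_\sigma|=\sum_\sigma|C_\sigma|\ge\frac1{n!}\sum_\sigma m_\sigma .
$$
So the nonnegative numbers $m_\sigma-1$ have average at most $\eps$; in particular $\eps\ge0$. The proportion of orderings whose chain contains both $T$ and $S$ is the reciprocal of a trinomial coefficient, hence at least $3^{-n}$. One of these orderings therefore has $m_\sigma\le\rho$. For it, $\sum_k\la_k\le\rho\|A_\sigma\la\|$ on $\R^n_+$, which contains the right inequality in \eqref{eq:key}.
\end{proof}

Next we recall how a graph produces a Hanner polytope. A set of vertices is a {\it clique} if all its pairs are edges, and is {\it independent} if none is. A graph is {\it $P_4$-free} if no four of its vertices induce a path. This property passes to induced subgraphs, and also to the complement $\overline G$, since the complement of a path on four vertices is again such a path.

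\begin{lemma}[see \cite{Se,R91}]\label{lem:graph}
For every $P_4$-free graph $G$ on $[n]$ there is a standard Hanner polytope $H$ such that, up to the signs of the coordinates, each vertex of $H$ is $\one_S$ for an independent set $S$, and each vertex of $H^\circ$ is $\one_S$ for a clique $S$.
\end{lemma}

\begin{proof}
We first show that $G$ or $\overline G$ is disconnected when $n\ge2$. This is clear for $n=2$. For $n\ge3$ fix a vertex $z$. By induction, passing to $\overline G$ if necessary, we may assume that $G-z$ is disconnected. Suppose that $G$ and $\overline G$ are both connected. Then $z$ has a neighbor in every component of $G-z$, and a non-neighbor in some component. That component contains an edge $xy$ with $z$ adjacent to $y$ but not to $x$. If $u$ is a neighbor of $z$ in another component, then $x,y,z,u$ induce a path, a contradiction.

Now construct $H$ by induction, starting with a segment for $n=1$. The statement is unchanged when $(G,H)$ is replaced by $(\overline G,H^\circ)$, so we may assume that $G$ is the disjoint union of two smaller graphs. Let $H_1,H_2$ be their polytopes and take $H=H_1+H_2$. A vertex of $H$ is the sum of a vertex of $H_1$ and a vertex of $H_2$. A vertex of $H^\circ=\conv(H_1^\circ\cup H_2^\circ)$ is a vertex of $H_1^\circ$ or $H_2^\circ$, these polars being taken in the respective coordinate subspaces. Both have the required form.
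\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Since $\dBM(K,B_\infty^n)\le n$, we may assume that $12^n\eps\le1/2$. Let $G$ be the graph on $[n]$ in which $ij$ is an edge when $b_{ij}>\rho^6$. Note that $\|e_i+e_j\|\le b_{ij}$ and $\|e_i+e_j\|_*\le a_{ij}$, by \eqref{eq:key} for $K$ and $K^\circ$.

\medskip
\noindent{\bf Step 1.} {\it If $ij$ is an edge, then $a_{ij}\le\rho^6$.}

Write $a=a_{ij}$ and $b=b_{ij}$. For $x\ge y\ge0$, applying \eqref{eq:key} to $y\,w_{ij}+(x-y)w_i$ gives
$$x+(b-1)y\le\rho\,\|xe_i+ye_j\|.$$
For $y\ge x\ge0$ the same bound holds for $y+(b-1)x$, which is at least $x+(b-1)y$ because $b\le2$. Hence $\|e_i+(b-1)e_j\|_*\le\rho$, and by duality $\|e_i+(a-1)e_j\|\le\rho$. Taking the inner product of these two vectors, we get
$$1+(a-1)(b-1)\le\rho^2.$$
Also $ab\ge\|e_i+e_j\|_*\|e_i+e_j\|\ge2$, so $\max(a,b)>4/3$. Therefore $\min(a,b)\le1+3(\rho^2-1)\le\rho^6$, and the claim follows.

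\medskip
\noindent{\bf Step 2.} {\it Let $R=\rho^{4^n/2}$. Then $\|\one_S\|\le R$ if $S$ is independent, and $\|\one_S\|_*\le R$ if $S$ is a clique.}

We show by induction on $k=\#S\ge2$ that $b_S\le\rho^{4^k/2-1}$ for independent $S$. For $k=2$ this follows from the definition of $G$. For $k\ge3$ put $\beta=\rho^{4^{k-1}/2-1}$, so that $b_{S\setminus i}\le\beta$ for all $i\in S$. For distinct $i,j,l\in S$,
$$
w_S+w_l\le\beta(\one_S+e_l)\le\beta(\one_{S\setminus i}+\one_{S\setminus j})\le\beta(w_{S\setminus i}+w_{S\setminus j}).
$$
By \eqref{eq:key}, $b_S+1\le\rho\|w_S+w_l\|\le2\rho\beta^2$. Thus $b_S\le2\rho\beta^2-1\le(\rho\beta^2)^2=\rho^{4^k/2-2}$, completing the induction. It follows that $\|\one_S\|\le\|w_S\|\le b_S\le R$. By Step 1, the same argument applies to $K^\circ$ and cliques.

\medskip
\noindent{\bf Step 3.} {\it The graph $G$ is $P_4$-free.}

Suppose that, after relabeling, $12,23,34$ are edges and $13,24,14$ are not. For $x\in\R^4_+$ let $M(x)=\max(x_1+x_2,\,x_2+x_3,\,x_3+x_4)$. Then
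$$\rho^{-6}M(x)\le\|x\|\le\rho^6M(x).$$
The left inequality holds since $\|e_i+e_j\|_*\le\rho^6$ on edges. The right one holds since $\|e_i+e_j\|\le\rho^6$ on non-edges and
$$x\le x_3(e_1+e_3)+x_2(e_2+e_4)+(M(x)-x_2-x_3)(e_1+e_4).$$
So, by \eqref{eq:key} with $t=0$, the numbers $b_S$ and $M(w_S)$ agree up to a factor $\rho^7$ for nonempty $S\subset[4]$. Since $M$ is monotone and homogeneous, this determines $b_S$ recursively, up to a factor $\rho^{7(\#S-1)}$. We find $b_{ij}\approx2$ on edges, $b_{ij}\approx1$ on non-edges, and then
$$
\begin{array}{c|ccccc}
S&234&134&124&123&1234\\ \hline
w_S\approx&(0,2,1,2)&(2,0,1,1)&(1,1,0,2)&(2,1,2,0)&(3,2,2,3)\\
b_S\approx&3&2&2&3&5
\end{array}
$$
In particular $w_{1234}+w_{23}\le\rho^{14}(3,3,3,3)$, and \eqref{eq:key} gives
$$
(5+2)\rho^{-21}\le b_{1234}+b_{23}\le\rho\,\|w_{1234}+w_{23}\|\le\rho^{21}M(3,3,3,3)=6\rho^{21}.
$$
But $n\ge4$ and $12^n\eps\le1/2$ imply $\rho\le1+1/512$, so $\rho^{42}<e^{1/10}<7/6$, a contradiction.

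\medskip
Now let $H$ be the polytope given by Lemma \ref{lem:graph}. By Step 2, $H\subset RK$ and $H^\circ\subset RK^\circ$. Thus $R^{-1}H\subset K\subset RH$, and
\[
\dBM(K,H)\le R^2=(1+3^n\eps)^{4^n}\le\exp(12^n\eps)\le1+2\cdot12^n\eps.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The factor $2n\,12^n$ in Theorem \ref{thm:main} cannot be replaced by a subexponential one. Let $n=2m\ge6$ and consider, in $\R^m\times\R^m$, the Hanner polytope $Q$ and its truncation $K$ given by
$$
Q=\{(x,y):|x_j|+|y_j|\le1\text{ for all }j\},\qquad K=Q\cap\Big\{\sum_j|x_j|\le m-1\Big\}.
$$
Every vertex of $Q$ with some $x_j=0$ belongs to $K$. So $K^\circ$ and $Q^\circ$ coincide outside the cone $\{|x_j|>|y_j|\text{ for all }j\}$, which carries the fraction $2^{-m}$ of the volume of $Q^\circ$. Since $K\subset Q$ and $K^\circ\subset\frac m{m-1}Q^\circ$, we get $\eps\le2^{-m}(\frac m{m-1})^{2m}\le16\cdot2^{-m}$.

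On the other hand, any three pairwise intersecting translates of a Hanner polytope have a common point \cite{Ha}. The translates of $K$ by $0$, $2(\one_{[m]\setminus1},0)$ and $2(\one_{[m]\setminus2},0)$ intersect pairwise. So if $K\subset H\subset dK$ for a Hanner polytope $H$, the same translates of $dK$ share a point $(x,y)$. Then $x_j\ge2-d$ for all $j$ and $\sum_jx_j\le d(m-1)$, whence $d\ge1+1/(n-1)$. The factor must therefore be at least $2^{n/2}/(16n)$.

\section{Symmetric bodies close to unconditional ones}

The deduction in this section follows \cite[Section 3]{KZ}. It uses the following theorem of Kim \cite{Ki}, which played no part above.

\begin{theorem}\label{thm:kim}
For each $n$ there are $\alpha_n,\gamma_n>0$ with the following property. If the smallest Banach-Mazur distance from a symmetric convex body $K\subset\R^n$ to a Hanner polytope is $1+\delta$, where $\delta\le\gamma_n$, then $\PP(K)\ge(1+\alpha_n\delta)\PP(B_\infty^n)$.
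\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:near}]
Put $\kappa=\gamma_n/(4n\,12^n)$ and $\tau_n=\min(\alpha_n,1)$. Choose $\eps_n>0$ so that $(1+\eps_n)(1+\gamma_n/2)\le1+\gamma_n$ and $(1+\eps_n)^{n+1}\le1+\kappa$. Let $1+\delta$ be the smallest distance from $K$ to a Hanner polytope. Standard Hanner polytopes are unconditional, so $\delta\ge\eps$, and Theorem \ref{thm:kim} settles the case $\delta\le\gamma_n$.

If $\delta>\gamma_n$, take an unconditional body $L$ with $\dBM(K,L)=1+\eps$. Its distance to every Hanner polytope is at least $(1+\gamma_n)/(1+\eps)\ge1+\gamma_n/2$. Theorem \ref{thm:main} gives $\PP(L)\ge(1+\kappa)\PP(B_\infty^n)$, and therefore
\[
\PP(K)\ge(1+\eps)^{-n}\PP(L)\ge(1+\eps)\PP(B_\infty^n).\qedhere
\]
\end{proof}

\begin{thebibliography}{FHMRZ}

\bibitem[BMMR]{BMMR} K.~J. B\"or\"oczky, E. Makai Jr., M. Meyer and S. Reisner, {\it On the volume product of planar polar convex bodies -- lower estimates with stability}, Studia Sci. Math. Hungar. 50 (2013), 159--198.

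\bibitem[FHMRZ]{FHMRZ} M. Fradelizi, A. Hubard, M. Meyer, E. Rold\'an-Pensado and A. Zvavitch, {\it Equipartitions and Mahler volumes of symmetric convex bodies}, Amer. J. Math. 144 (2022); arXiv:1904.10765.

\bibitem[FMZ]{FMZ} M. Fradelizi, M. Meyer and A. Zvavitch, {\it Volume product}, arXiv:2301.06131.

\bibitem[Ha]{Ha} O. Hanner, {\it Intersections of translates of convex bodies}, Math. Scand. 4 (1956), 65--87.

\bibitem[IS]{IS} H. Iriyeh and M. Shibata, {\it Symmetric Mahler's conjecture for the volume product in the $3$-dimensional case}, Duke Math. J. 169 (2020), 1077--1134.

\bibitem[Ki]{Ki} J. Kim, {\it Minimal volume product near Hanner polytopes}, J. Funct. Anal. 266 (2014), 2360--2402; arXiv:1212.2544.

\bibitem[KZ]{KZ} J. Kim and A. Zvavitch, {\it Stability of the reverse Blaschke-Santal\'o inequality for unconditional convex bodies}, Proc. Amer. Math. Soc. 143 (2015), 1705--1717; arXiv:1302.5719.

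\bibitem[Ma]{Ma} K. Mahler, {\it Ein Minimalproblem f\"ur konvexe Polygone}, Mathematica (Zutphen) B 7 (1939), 118--127.

\bibitem[Me]{Me} M. Meyer, {\it Une caract\'erisation volumique de certains espaces norm\'es de dimension finie}, Israel J. Math. 55 (1986), 317--326.

\bibitem[NPRZ]{NPRZ} F. Nazarov, F. Petrov, D. Ryabogin and A. Zvavitch, {\it A remark on the Mahler conjecture: local minimality of the unit cube}, Duke Math. J. 154 (2010), 419--430.

\bibitem[OA]{OA} OpenAI, {\it The symmetric Mahler conjecture and its equality cases}, preprint (2026), github.com/openai/math.

\bibitem[R87]{R87} S. Reisner, {\it Minimal volume-product in Banach spaces with a $1$-unconditional basis}, J. London Math. Soc. 36 (1987), 126--136.

\bibitem[R91]{R91} S. Reisner, {\it Certain Banach spaces associated with graphs and CL-spaces with $1$-unconditional bases}, J. London Math. Soc. 43 (1991), 137--148.

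\bibitem[SR]{SR} J. Saint-Raymond, {\it Sur le volume des corps convexes sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse 1980/81, Exp. 11, Univ. Paris VI, 1981.

\bibitem[Se]{Se} D. Seinsche, {\it On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B 16 (1974), 191--193.

\end{thebibliography}

\end{document}
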